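\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[An effective algebraic Sato-Tate theorem]
{An effective integral form of the algebraic Sato-Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banaszak and Kedlaya identified the algebraic Sato-Tate group with a twisted Lefschetz group for several classes of abelian varieties, including those of dimension at most $3$. We prove a version of their theorem for the Galois image itself, rather than its Zariski closure. It holds at the good unramified primes beyond a bound which is polynomial in the degree of the base field, the Faltings height, and one local invariant $q(A)$. In dimension at most $3$ we have $q(A)=1$, unless $A$ is a generic threefold all of whose inertia elements are of three special kinds. Even then, $q(A)$ is at most the norm of any place that is not supersingular. Earlier bounds for such threefolds used a generic Frobenius element or the generalized Riemann hypothesis.
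\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $\rho_l$ be the representation of $G_K$ on its $l$-adic Tate module. Write $\rho_l(G_K)_1$ for the part of the image that preserves the Weil pairing. The algebraic Sato-Tate conjecture asserts that the Zariski closures of the groups $\rho_l(G_K)_1$ come from one algebraic group over $\Q$. Banaszak and Kedlaya \cite[\S 6]{BK} proved this for $g\le 3$ and for the varieties of odd relative dimension studied in \cite{BGK}. In these cases the group is the twisted Lefschetz group $DL_K(A)$. Cantoral-Farf\'an and Commelin \cite{CC} later deduced the conjecture from the Mumford-Tate conjecture in general.

It is natural to ask from which prime on $\rho_l(G_K)_1$ is all of $DL_K(A)(\Z_l)$. For elliptic curves without complex multiplication, Masser and W\"ustholz \cite{MW1} gave a bound polynomial in $[K:\Q]$ and the Faltings height $h(A)$. Lombardo \cite{Lo} treated surfaces and varieties of $GL_2$-type.

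In dimension $3$ a new difficulty appears. The image modulo $l$ might lie in a tensor product group such as $GL_2\otimes GO_3$, which the isogeny theorem does not detect. Bisatt and Lombardo \cite{BL} exclude such groups by means of a Frobenius polynomial with the largest possible Galois group. Zywina \cite{Z}, who treats arbitrary $A$, uses a Frobenius element whose eigenvalues have the largest possible multiplicative rank. Both bounds involve the norm of the auxiliary place, which Zywina estimates under the generalized Riemann hypothesis. A transvection also excludes tensor products, as in Hall's theorem \cite{Ha}. In each case one exhibits an element that cannot lie in a tensor product group.

Here we show how to use local elements which \emph{can} lie in such a group. An inertia element at a bad place usually suffices, whether the reduction is toric or additive, and the norm of that place does not enter the bound. Frobenius at any ordinary place also suffices, even if the reduction is a power of an elliptic curve. For threefolds, any place that is not supersingular will do. The main result is Theorem~\ref{main}, and Theorem~\ref{three} spells it out in dimension at most $3$. No unproved conjecture is assumed.

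The key statement, formulated in \S 3, says that the Galois conjugates of a single local endomorphism generate the whole commutant of $\End(A)$ modulo $l$. We prove it in \S 4 and \S 5 by counting abelian varieties isogenous to $A$. The count uses the determinant method of Bombieri and Pila \cite{BP} on \'etale covers with large monodromy, a combination introduced for a different purpose by Ellenberg, Lawrence, and Venkatesh \cite{ELV}. The group theory in \S 6 follows Serre \cite{Se} and Nori \cite{N}.

The best possible statement would involve no local invariant and no excluded dimensions. We do not reach it; Remark~\ref{limits} describes what is missing.

\section{Twisted Lefschetz groups and the main theorem}

We first fix notation, mostly that of \cite{BK}, and define the local invariant.

\begin{definition}
Fix $\overline K\subset\C$ and a polarization of $A$. Put $V=H_1(A(\C),\Q)$ and $D=\End(A_{\overline K})\otimes\Q$. Let $L_e/K$ be the field of definition of $D$, and let $H(A)$ be the Hodge group. The group $DL_K(A)\subseteq Sp_V$ consists of the elements that normalize $D$ and act on it as some element of $G(L_e/K)$. Its identity component is the Lefschetz group $L(A)$. We write $S(A)$ for the derived group of $L(A)$. The $\Z_l$-points of these groups are the $\Q_l$-points that preserve $T_l(A)$.

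Let $C$ be the commutant of $D$ in $\End(H_1(A(\C),\Z))$. We call the simple $C\otimes\overline\Q$-modules $U_a$ the \emph{summands} of $A$. If $A$ is absolutely simple, they have a common dimension $n(A)$. If moreover $A$ is of Albert type I or II, then $L(A)_{\overline\Q}=\prod_a Sp(U_a)$, and $n(A)/2$ is the relative dimension of $A$.
\end{definition}

\begin{definition}\label{sep}
A multiset of $n$ nonzero algebraic numbers is \emph{separating} if the following holds. Whenever its elements are arranged as a matrix of rank one with at least two rows and two columns, there is a set $\Sigma$ of numbers such that the entries belonging to $\Sigma$ fill up exactly a nonempty proper set of rows, or exactly a nonempty proper set of columns.
\end{definition}

For instance, $n$ distinct numbers are separating. So are $n$ numbers on which some valuation takes exactly two values, since the valuation is then constant along all rows or along all columns.

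Suppose that $A$ has potentially good reduction at a place $w$ of $\overline K$, with reduction $\overline A_w$. Let $\sigma\in G_{L_e}$ fix $w$ and induce $x\mapsto x^q$ on the residue field, where $q\ge 1$; thus $q=1$ for inertia elements. Away from the residue characteristic, $\sigma$ acts on Tate modules through an endomorphism $e$ of $\overline A_w$ \cite[\S 2]{ST}. This endomorphism commutes with $D$, and $e^\dagger e=q$ for the Rosati involution. Its eigenvalues on each $U_a$ are algebraic integers, independent of $l$, all of whose conjugates have absolute value $q^{1/2}$.

\begin{definition}\label{qA}
Let $A_i/L_e$ be an absolutely simple factor of $A$, and put $n=n(A_i)$. If $n\le 4$, or if $A_i$ fails to have potentially good reduction at some place, put $q(A_i)=1$. Otherwise let $q(A_i)$ be the least $q$ attached to an element $\sigma$ as above whose eigenvalues on each summand of $A_i$ are separating. When $4\mid n$, we allow only those $\sigma$ which are $n!$-th powers in $G_{L_e}$. Put $q(A)=\max_i q(A_i)$.
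\end{definition}

The number $q(A)$ is finite. Indeed, the connected $l$-adic monodromy group acts on each summand with weights of multiplicity one \cite[\S 5]{P}, so by Chebotarev's theorem the $n!$-th power of some Frobenius element has distinct eigenvalues on each summand.

Put
\[
\mathcal E=\Big\{\tbinom{2j}{j}: j\ge3 \text{ odd}\Big\}\cup\{2^j: j\ge5,\ j\equiv1,2 \bmod 4\}
=\{20,32,64,252,\dots\}.
\]

\begin{theorem}\label{main}
There is a constant $\kappa$, depending only on $g$, with the following property. Let $A/K$ have dimension $g$. Assume that either $g\le3$, or every absolutely simple factor $A_i$ of $A$ is of type I or II, with $H(A_i)=L(A_i)$ and $n(A_i)\notin\mathcal E$. Let
\[
l>\max\{2,[K:\Q],h(A),q(A)\}^{\kappa}
\]
be a prime which is unramified in $K$ and above which $A$ has good reduction. Then $\rho_l(G_K)\supseteq S(A)(\Z_l)$. If $A$ has no factor of type IV, then
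\[
\rho_l(G_K)_1=DL_K(A)(\Z_l).
\]
\end{theorem}

\begin{remark}\label{MW}
Let $\hh\ge\max\{2,[K:\Q],h(A)\}$. We call a quantity \emph{small} if it is at most $\hh^\kappa$, and \emph{bounded} if it is at most $c$. Here and below, $\kappa$ and $c$ denote constants that depend only on $g$ and may change from line to line. We use the following results of Masser and W\"ustholz \cite{MW2,MW3,MW4}; see also \cite{GR}.
\begin{itemize}
\item[1.] If $B/K$ is isogenous to $A$ over $\overline K$, there is an isogeny $A\to B$ over $\overline K$ of small degree.
\item[2.] The degree $[L_e:K]$ is bounded. Over $L_e$, the variety $A$ has a polarization of small degree and an isogeny of small degree to a product of powers of nonisogenous simple varieties. The ring $\End(A_{\overline K})$ has small discriminant.
\item[3.] For $l$ beyond a small bound and any $K'/L_e$ of bounded degree, $A[l]$ is a semisimple $G_{K'}$-module with commutant $\End(A_{\overline K})/l$.
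\end{itemize}
For a prime $r$ not dividing a suitable small integer, item 2 shows that $C/r$ is semisimple and that $L(A)$ has reductive reduction. We use the same letters $U_a$ for the summands over $\overline\F_r$.
\end{remark}

\section{Conjugates of a local endomorphism}

In \S\S 3--5, we assume that $A$ is absolutely simple of type I or II, that $H(A)=L(A)$, and that $K=L_e$. We fix a place $w$ of $\overline K$, lying above the place $v$ of $K$ and the prime $p$.

\begin{definition}\label{cases}
We define a ring $R$ and an operator $\varepsilon$ on $V_l(A)\otimes R$, for $l\ne p$, in each of two cases.
\begin{itemize}
\item[(T)] Suppose $A$ has bad semistable reduction at $v$. Put $R=\Z$, and let $1+\varepsilon$ be a topological generator of the image of inertia at $w$. Then $\varepsilon^2=0$.
\item[(P)] Suppose $A$ has potentially good reduction at $v$, and $e\in\End(\overline A_w)$ commutes with $D$ and satisfies $e^\dagger e=q\le\hh$. Suppose given, for each $a$, a nonempty proper subset of the set of distinct eigenvalues of $e$ on $U_a$. Let $E$ be the CM field generated by $i=\sqrt{-1}$, these eigenvalues and their conjugates, and the conjugates of the center of $D$. Let $R$ be its ring of integers. Let $\varepsilon\in\End(\overline A_w)\otimes E$ be the projector onto the chosen eigenspaces.
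\end{itemize}
\end{definition}

In case (P), the ring $R$ has bounded rank and small discriminant, and Lagrange interpolation shows that $\varepsilon$ has small denominator. Also $\varepsilon$ is self-adjoint, being an idempotent in a commutative algebra with a positive involution.

\begin{theorem}\label{algebra}
For $l\neq p$ beyond a small bound, the unital $\F_l$-algebra generated by the $G_K$-conjugates of $\varepsilon$ in $\End(A[l]\otimes R)$ contains $C/l$.
\end{theorem}

The proof ends in \S 5. We begin by passing to principal polarizations.

Let $k$ be the rank of $H_1(A(\C),\Z)\otimes R$. Polarize $A\otimes R^k\otimes\Z^4$ using a polarization of $A$ of small degree, the form $\operatorname{Tr}(x\overline y)$ on $R$, and sums of squares. Dividing by a maximal isotropic subgroup of the kernel of this polarization gives a principally polarized variety $A_0$, of bounded dimension $g_0$. Choose $\nu\in\{3,4\}$ prime to $p$, and a level $\nu$ structure on $A_0$.

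In case (T), put $u=1+\varepsilon$, $m=m_1=1$, and $A_0'=A_0$.

In case (P), choose a small $m$ such that $m\varepsilon$ and $mi\varepsilon$ are endomorphisms of the reduction of $A_0$. After doubling $m$ if necessary, $m_1=1+m^2$ is prime to $p$. Put
\[
u=1+(\zeta-1)\varepsilon,\qquad \zeta=\frac{1+mi}{1-mi}.
\]
Then $u^\dagger u=1$, and $m_1u$ is an endomorphism. Let $A_0'$ be obtained from $A_0$ by replacing $T_r(A_0)$ with $u^{-1}T_r(A_0)$ at the primes $r\mid m_1$. It is principally polarized, and $u$ defines a polarized isomorphism from the reduction of $A_0'$ to that of $A_0$. We use this isomorphism to give $A_0'$ a level $\nu$ structure.

It suffices to prove Theorem~\ref{algebra} over an extension of $K$ of small degree. We may therefore assume that $A_0$, $A_0'$, their level structures, and the isogenies relating them to $A\otimes R^{4k}$ are defined over $K$. In case (P) the reduction at $v$ is then good.

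Call a prime $r$ \emph{admissible} if $r\ne p$, $r>c$, and $r$ divides neither $mm_1\operatorname{disc}(R)$ nor the small integer of Remark~\ref{MW}. For such $r$ we have $T_r(A_0)=T_r(A)\otimes R^{4k}$. We assume that $l$ is admissible.

\begin{definition}
A lattice $\Lambda\subset V_l(A_0)$ is \emph{stable} if it is self-dual, lies between $lT_l(A_0)$ and $l^{-1}T_l(A_0)$, and is preserved by every $G_K$-conjugate of $u$. Replacing the $l$-adic Tate module of $A_0$ and of $A_0'$ with $\Lambda$ gives principally polarized varieties $B_\Lambda$ and $B'_\Lambda$ over $\overline K$, with level $\nu$ structures.
\end{definition}

\begin{remark}\label{local}
Let $r\ne l$ be admissible, so that $B_\Lambda[r]=A_0[r]=B'_\Lambda[r]$. Let $w'=\gamma w$, with $\gamma\in G_K$, be any place above $v$. We attach to $w'$ a \emph{marking} of $A_0[r]$ which does not depend on $\Lambda$.
\begin{itemize}
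\item[(T)] The marking is the subgroup $W$ of points that extend to sections of the semi-abelian model at $w'$. It is the same for $A_0$ and $B_\Lambda$, because isogenies extend to these models. It comes from an $\End(A)$-stable subgroup of $A[r]$, which cuts out a nonzero proper subspace of each $U_a$; this is because $D$ acts faithfully on the rational character group of the toric part.
\item[(P)] The marking is the automorphism $u'=\gamma u\gamma^{-1}$. It is nonscalar on each $U_a$, for each homomorphism $R\to\overline\F_r$. Since $u'\Lambda=\Lambda$, the varieties $B'_\Lambda$ and $B_\Lambda$ have isomorphic reductions at $w'$, with their polarizations and level structures. The isomorphism acts on $r$-torsion as $u'$.
\end{itemize}
In both cases $\Lambda$ is preserved by inertia at $w'$. Hence $B_\Lambda$, $B'_\Lambda$, and their $r$-torsion points are defined over an extension of $K$ whose ramification index at $w'$ is at most $r$.
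\end{remark}

\section{Some remarks on monodromy}

We next show that the monodromy of a subvariety of moduli space moves the markings at most primes $r$.

Let $X$ be the moduli scheme over $\Z[1/\nu]$ of principally polarized abelian varieties of dimension $g_0$ with level $\nu$ structure. Choose a smooth projective toroidal compactification, and let $\cG$ be the semi-abelian scheme over it \cite[IV.6.7, V.5.8]{FC}. The scheme $\cG$ is quasi-projective \cite[Chapter VI]{R1}. Fix an immersion $\cG\subset\PP^N$ over $\Z[1/\nu]$, and embed $X$ by the zero section. Degrees and Weil heights refer to this embedding.

If $P$ is a torsion point on a fiber $B$ over $X(\overline\Q)$, then
\begin{equation}\label{heights}
c^{-1}\max\{1,h(B)\}\le\max\{1,h(P)\}\le c\max\{1,h(B)\}.
\end{equation}
This follows from Faltings's comparison of $h(B)$ with a Weil height on $X$ \cite{F} and the theorem of Silverman and Tate \cite[Theorem A.1]{DGH}.

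\begin{lemma}\label{mono}
Let $Z\subseteq X_{\overline\Q}$ be an irreducible subvariety of positive dimension and degree at most $Q$, where $Q\ge2$. There is a positive integer $\Theta$, with $\log\Theta\le Q^\kappa$, having the following property. Let $B$ be the fiber at a point of the normalization of $Z$, let $\Pi\subset GL(H_1(B,\Z))$ be the monodromy group of the normalization, and let $\cA$ be the $\Q$-span of $\Pi$.
\begin{itemize}
\item[1.] The algebra $\cA$ is a sub-Hodge structure of $\End(H_1(B,\Q))$, and is not contained in $\End(B)\otimes\Q$.
\item[2.] For a prime $r\nmid\Theta$, the reduction $\overline\cA$ of $\cA\cap\End(H_1(B,\Z))$ modulo $r$ is spanned by the subgroup $\Pi_r^+$ of $\Pi\bmod r$ generated by the elements of order $r$.
\end{itemize}
\end{lemma}

\begin{proof}
By Deligne \cite[\S 4]{D}, the commutant of $\Pi$ is a sub-Hodge structure, and the Zariski closure of $\Pi$ has semisimple identity component $M$. The group $\Pi$ acts on each lattice of $M$-invariant tensors through a finite group that is trivial modulo $\nu$, hence trivially. So $\Pi\subset M$.

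The algebra $\cA$ is the double commutant of $\Pi$, so it is a sub-Hodge structure. If it consisted of endomorphisms of $B$, then $\Pi$ would consist of automorphisms of a polarized variety with level structure, and would be trivial. The normalization of $Z$ would then lift to a bounded domain, contradicting $\dim Z>0$. This proves 1.

For 2, we first bound a set of generators. Cover $X(\C)$, once and for all, by finitely many contractible open semialgebraic sets. The local system is then described by finitely many transition matrices. Remove from $Z$ a proper hypersurface section of degree at most $Q$ containing its singular locus; this does not change $\Pi$. By the Thom--Milnor bound \cite{Mi}, what remains meets the open sets in at most $Q^\kappa$ connected components. A spanning tree for the incidence graph of these components gives generators of $\Pi$, each a product of at most $Q^\kappa$ transition matrices. In a suitable basis their entries are at most $\exp(Q^\kappa)$.

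By \cite[Theorem C]{N}, for $r>c$ the quotient of $\Pi\bmod r$ by $\Pi_r^+$ has an abelian normal subgroup of bounded index. So there is a bounded $f$ such that all commutators $[a^f,b^f]$, with $a,b\in\Pi$, reduce into $\Pi_r^+$. As $M$ is connected and semisimple, these commutators generate a Zariski dense subgroup. Hence products of at most $4g_0^2$ of them span $\cA$.

We may restrict $a$ and $b$ to words of bounded length. Indeed, such a product is a polynomial of bounded degree in the matrices involved, and in any representation of dimension $j$ the span of a group is attained by words of length at most $j^2$. We obtain a basis of $\cA$ whose members reduce into $\Pi_r^+$ and have entries at most $\exp(Q^\kappa)$. Its Gram determinant for the trace form is a nonzero integer, divisible by the index of its span in $\cA\cap\End(H_1(B,\Z))$. Take $\Theta$ to be the absolute value of this determinant times the primes up to $c$.
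\end{proof}

\begin{lemma}\label{move}
In Lemma~\ref{mono}, suppose that $B=B_\Lambda$, and let $r\nmid l\Theta$ be admissible. Then every marking of $A_0[r]=B[r]$ is moved by some element of order $r$ in $\Pi\bmod r$.
\end{lemma}

\begin{proof}
Suppose not. Then $\overline\cA$ preserves $W$ in case (T), and commutes with $u'$ in case (P). Extend scalars to $\overline\F_r$. Since $H(A)=L(A)$, the algebra $\overline\cA$ is stable under $L=\prod_a Sp(U_a)$.

Note that an $Sp(U_a)$-stable unital subalgebra of $\End(U_a)$ is either the scalars or everything. By irreducibility and connectedness it is a matrix algebra, and $U_a$ has no nontrivial invariant tensor decomposition.

We claim that $\overline\cA$ commutes with $C$. In case (T), consider the algebra of all endomorphisms preserving every $L$-translate of $W$. It contains the commutant of $C$, so it is determined by its blocks in the spaces $\operatorname{Hom}(U_a,U_b)$. These blocks are proper and $L$-stable. They are therefore zero for $a\ne b$, and scalar for $a=b$.

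In case (P), the algebra $\overline\cA$ commutes with the algebra $\mathcal U$ generated by the $L$-conjugates of $u'$. The latter lies in a product of copies of the algebras $\End(U_a)$, indexed by the homomorphisms $R\to\overline\F_r$, and it surjects onto each copy. An isomorphism of $\mathcal U$-modules between a copy of $U_a$ and a copy of $U_b$ is unique up to a scalar. It is therefore $L$-equivariant, as $L$ has no characters. So $a=b$ and the isomorphism is a scalar. By the double commutant theorem, $\mathcal U$ contains $C$. This proves the claim.

Let $\operatorname{pr}$ be the orthogonal projection of $\End(H_1(B,\Q))$ onto $\End(B)\otimes\Q$ for the trace form. It is integral at $r$. It is also the projection onto $L(A)$-invariants, so it preserves $\cA$. By the claim, $1-\operatorname{pr}$ kills $\overline\cA$. Being idempotent, it kills $\cA$, contrary to Lemma~\ref{mono}.
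\end{proof}

\section{Counting isogenous abelian varieties}

A priori the number of stable lattices could be a power of $l$. We now show that they give very few points of $X$.

\begin{proposition}\label{count}
Let $\Omega\subset X(\overline\Q)$ be the set of the points $B_\Lambda$ with $\Lambda$ stable. Then
\[
\#\Omega\le\max\{\hh,\log l\}^\kappa.
\]
\end{proposition}

\begin{proof}
Let $Q\ge\max\{\hh,\log l\}$, and let $Z\subseteq X_{\overline\Q}$ be irreducible, of dimension $d\ge1$ and degree at most $Q$. We show that $\Omega\cap Z$ lies in a union of subvarieties of dimension $d-1$ and total degree at most $Q^\kappa$. Starting from the components of $X$ and repeating this $\dim X$ times proves the proposition. Fix one lattice $\Lambda$ for each point of $\Omega$.

\smallskip\noindent\emph{Step 1. The cover.}
Let $J$ be a bounded integer, to be chosen in Step 4, and let $Y$ be a sufficiently large bounded power of $Q$. Put $r_0=\nu m_1^2\le Y$. Choose distinct admissible primes $r_1,\dots,r_J\in[Y,2Y]$, not dividing $l\Theta$, such that
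\begin{equation}\label{coprime}
r_i\nmid\#GL_{2g_0}(\Z/r_j)\qquad(1\le i\le J,\ 0\le j\le J,\ i\neq j).
\end{equation}
This is possible because the interval contains many primes, and each choice excludes a bounded number of others. Put $r=r_0r_1\cdots r_J$.

Consider the finite \'etale cover of $X_{\overline\Q}$ classifying isomorphisms $A_0[r]\cong B[r]$. Each $B_\Lambda$ has a tautological lift to it. The preimage of $Z$ has at most $r^{4g_0^2}$ irreducible components, so it is enough to treat the lifts lying on one component $\widetilde Z$. Let $\widetilde\Omega$ be the set of these lifts, assumed nonempty. The stabilizer $\Delta\subset GL(A_0[r])$ of $\widetilde Z$ is the reduction of the group $\Pi$ at a point of $\widetilde\Omega$. Put $b=\#\Delta$.

\smallskip\noindent\emph{Step 2. Coordinates.}
A point $P\in A_0[r_i]$, with $0\le i\le J$, defines a torsion section $s_P:\widetilde Z\to\cG\subset\PP^N$. The level $r_0$ structure allows us to repeat over $\widetilde Z$ the construction that gave $A_0'$ from $A_0$. For $i\ge1$ this gives a second map $s'_P:\widetilde Z\to\cG$, whose value at the lift of $B_\Lambda$ is the point $P$ of $B'_\Lambda$.

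Put $t_0=(2Y)^{2g_0}$. There are at most $3Jt_0$ of these maps. Let $\phi$ be their product, followed by the Segre embedding. By \eqref{heights} and Faltings's bound for the variation of height under isogeny,
\begin{equation}\label{hphi}
h(\phi(y))\le cJt_0Q\qquad(y\in\widetilde\Omega).
\end{equation}

On a general fiber of $\widetilde Z\to Z$, the map $\phi$ is injective and each of its factors takes at most $t_0$ values. By interpolation there are monomials $f_1,\dots,f_b$ of degree $t_0$ in the coordinates of $\phi$ that are linearly independent on $\widetilde Z$.

We also need an upper bound for the number of independent forms. Choose a projective model of $\widetilde Z$ to which all the maps extend. Apply \eqref{heights} to points of large height on a curve meeting $\widetilde Z$. It follows that the degree of the curve under any $s_P$ or $s'_P$ is at most $c$ times its degree under $s_0$. Using general complete intersection curves, we can thus replace the factors of any mixed intersection number by $s_0^*\mathcal O(1)$, one at a time, at the cost of a factor $c$ each. Since $(s_0^*\mathcal O(1))^d\le bQ$, the variety $\phi(\widetilde Z)$ has degree at most $(cJt_0)^dbQ$. Consequently the forms of degree $t\geq 1$ span on $\widetilde Z$ a space of dimension at most
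\begin{equation}\label{hilbert}
(cJt_0t)^d\,bQ.
\end{equation}

Suppose that a nonzero linear combination of the $f_j$ vanishes on $\widetilde\Omega$. By the same degree estimate, its zero locus maps to a subvariety of $Z$ of degree at most $cJt_0^2bQ\le Q^\kappa$, and we are done. Otherwise there are $y_1,\dots,y_b\in\widetilde\Omega$ such that the matrix $\Phi=(f_j(y_k))$ is invertible. We shall derive a contradiction.

\smallskip\noindent\emph{Step 3. A separating form.}
Fix a place $w'$ above $v$, with valuation normalized so that a uniformizer of $v$ has value $1$. We evaluate forms on homogeneous coordinates that are integral and not all in the maximal ideal.

By Lemma~\ref{move} and \eqref{coprime}, there is for each $i\ge1$ an element $\delta_i\in\Delta$ of order $r_i$ that moves the marking of $A_0[r_i]$ and is trivial on the other $A_0[r_j]$. The group $\Delta_0=\prod_i\langle\delta_i\rangle$ has order at least $Y^J$. It permutes the factors of $\phi$, by the rule $s_P(\delta y)=s_{\delta P}(y)$ and likewise for $s'_P$.

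Let $\delta\ne1$ be a power of $\delta_i$; it also moves the marking. We construct an integral form $F_\delta$ of bounded degree, in one or two of the factors indexed by $A_0[r_i]$, that is a unit at every $y_k$ and a nonunit at every $\delta y_k$.
\begin{itemize}
\item[(T)] Choose $P\in W$ with $\delta P\notin W$. Then $s_P(y_k)$ reduces into $\cG$, whereas $s_P(\delta y_k)$ reduces into $\overline\cG\setminus\cG$, where $\overline\cG$ is the closure in $\PP^N$. Take for $F_\delta$ a general combination of fixed forms of equal degree defining $\overline\cG\setminus\cG$, evaluated at $s_P$.
\item[(P)] Choose $P$ such that $P'=\delta^{-1}u'\delta P$ differs from $u'P$. By Remark~\ref{local}, $s'_P$ and $s_{P'}$ have the same reduction at $\delta y_k$ and different reductions at $y_k$. Take for $F_\delta$ a general combination of the $2\times2$ minors formed from $s'_P$ and $s_{P'}$.
\end{itemize}
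The coefficients may be chosen in the maximal unramified extension of $K_v$, whose residue field is infinite. By the last assertion of Remark~\ref{local}, the nonunits then have valuation at least $1/(2Y)$.

Multiply all the $F_\delta$, and equalize the degrees in the various factors by means of general integral linear forms. We obtain a form $F$ of degree at most $cJY$ in the coordinates of $\phi$. It is a unit at every $y_k$, and has valuation at least $1/(2Y)$ at $\delta y_k$ for every $\delta\neq1$ in $\Delta_0$.

\smallskip\noindent\emph{Step 4. The determinant.}
Let $s$ be a positive integer, and let $b'$ be the number of elementary divisors of $\Phi$ at $w'$ with valuation less than $s$. Evaluate the forms
\[
y\longmapsto(F^{2Ys}f_j)(\delta^{-1}y)\qquad(\delta\in\Delta_0,\ 1\le j\le b)
\]
at the points $\delta'y_k$, for $\delta'\in\Delta_0$. The diagonal blocks of the resulting matrix equal $\Phi$, up to unit factors in the columns. The other blocks have entries of valuation at least $s$. Putting the diagonal blocks in Smith form shows that the rank is at least $b'\,\#\Delta_0$. The forms have degree at most $t=t_0+cJY^2s$, so \eqref{hilbert} gives
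\begin{equation}\label{bprime}
b'\le (cJt_0t)^d\,Q\,Y^{-J}\,b.
\end{equation}

Take $s=\lceil c'Jt_0^2Q\,[K:\Q]\rceil$, with $c'$ a large constant independent of $J$. Then $(cJt_0t)^dQ\le(JY)^{c}$, with an exponent independent of $J$. We now fix $J$ greater than this exponent and take $Y$ large. Then \eqref{bprime} gives $b'\le b/2$. So $\det\Phi$ has valuation at least $sb/2$, and this holds at every place above $v$.

The product formula gives
\[
\frac{sb\log2}{2[K:\Q]}\le t_0\sum_{k=1}^b h(\phi(y_k))+\log b!.
\]
By \eqref{hphi} and the bound $\log b\le cJ\log Y$, the right side is at most $cJt_0^2Qb$. This is a contradiction when $c'$ is large.
\end{proof}

The passage from this count to Theorem~\ref{algebra} is Tate's lattice argument, with Zarhin's use of four squares.

\begin{proof}[Proof of Theorem~\ref{algebra}]
Put $T=T_l(A)\otimes R$. Let $\Lambda_0\subseteq\End_{\Z_l}(T)\cong T^k$ be the preimage of the algebra generated by the conjugates of $\varepsilon$ modulo $l$. The conjugates of $u$ preserve $\Lambda_0$. Being symplectic, they also preserve its dual $\Lambda_0^\vee$.

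The sum of four squares is a hyperbolic form over $\Z_l$. Writing $\Z_l^4=I\oplus I'$ with $I$ and $I'$ isotropic, we obtain a stable lattice
\[
\Lambda=(\Lambda_0\otimes I)\oplus(\Lambda_0^\vee\otimes I').
\]
Its Galois conjugates are stable too. By Proposition~\ref{count}, the variety $B_\Lambda$ is defined over a field of degree at most $\max\{\hh,\log l\}^\kappa$. By Remark~\ref{MW} there is an isogeny $A_0\to B_\Lambda$ whose degree satisfies a bound of the same shape. For $l$ beyond a small bound, this degree is less than $l$.

Hence $\Lambda=fT_l(A_0)$ for some $f\in\End(A_{0,\overline K})\otimes\Q$. As $f$ commutes with $C$, the lattice $\Lambda$ is stable under $C$, and therefore so is $\Lambda_0$. Since $1\in\Lambda_0$, we conclude that $C\subseteq\Lambda_0$.
\end{proof}

\section{Proof of the main theorem}

Let $A$ and $l$ be as in Theorem~\ref{main}, and put $\hh=\max\{2,[K:\Q],h(A),q(A)\}$. Since $A$ has good reduction above $l$, the prime $l$ is unramified in $L_e$. Let $\Gamma$ be the image of $G_{L_e}$ in $GL(A[l])$, and let $\Gamma^+$ be the subgroup generated by its elements of order $l$.

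By Nori \cite[Theorems A and B]{N}, the logarithms of these elements span the Lie algebra of a connected $\F_l$-group $G\subseteq S(A)_{\F_l}$. Moreover $\Gamma^+$ is the subgroup of $G(\F_l)$ generated by its elements of order $l$. The group $G$ is normalized by $\Gamma$, and it is semisimple because $A[l]$ is a semisimple module. Let $\mathfrak g$ be its Lie algebra over $\overline\F_l$.

\begin{lemma}\label{irr}
The algebra $\mathfrak g$ acts irreducibly on each summand. Distinct summands coming from factors of type I or II are nonisomorphic $\mathfrak g$-modules.
\end{lemma}

\begin{proof}
The image of $\Gamma^+$ has bounded index in the group of $\F_l$-automorphisms of $G$. The centralizer of $G$ in $\Gamma$ has order prime to $l$, so by Jordan's theorem it has an abelian subgroup $\Gamma_0$ of bounded index. Thus $\Gamma_0\Gamma^+$ has bounded index in $\Gamma$. By Remark~\ref{MW} it acts irreducibly on each summand. Its central subgroup $\Gamma_0$ acts there by scalars, which proves the first assertion.

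If $U_a\cong U_b$ as $\mathfrak g$-modules, then $U_a\cong U_b\otimes\chi$ for a character $\chi$ of $\Gamma_0\Gamma^+$. In types I and II both spaces carry a symplectic form with cyclotomic multiplier, so $\chi^2=1$. Remark~\ref{MW}, applied to the kernel of $\chi$, gives $a=b$.
\end{proof}

\begin{lemma}\label{simple}
Let $U$ be a summand of a factor $A_i$ of type I or II. Then the image of $\mathfrak g$ in $\End(U)$ is simple.
\end{lemma}

\begin{proof}
Suppose not. Then $U$ is a tensor product of at least two irreducible representations of simple ideals. The tensor product of two planes is orthogonal, so $n=\dim U\ge6$.

If $n\equiv2\bmod4$, let $U'$ be the unique tensor factor of even dimension. Otherwise let $U'$ be any tensor factor. Write $U=U'\otimes U''$. The algebras $\End(U')$ and $\End(U'')$ are normalized by $G_{K_1}$, for an extension $K_1/L_e$ of bounded degree over which we may assume $A$ to be semistable. They are also normalized by all $n!$-th powers in $G_{L_e}$, and by the whole of $G_{L_e}$ if $n\equiv2\bmod4$.

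We shall find an operator $\varepsilon$ for $A_i/K_1$, as in Definition~\ref{cases}, that acts on $U$ through one of these two algebras. All its $G_{K_1}$-conjugates then do the same, contradicting Theorem~\ref{algebra}. The place used will not lie above $l$, because either it is a bad place or its residue characteristic is at most $q(A)$.

Suppose first that $A_i$ has a place of bad reduction over $K_1$, and take $\varepsilon$ as in (T). Its reduction lies in $\mathfrak g$, so it acts on $U$ as $N'\otimes1+1\otimes N''$ with $N'$ and $N''$ nilpotent. The equation $\varepsilon^2=0$ forces $N'\otimes N''=0$, as required.

Otherwise take $\sigma$ as in Definition~\ref{qA}, with its endomorphism $e$. It acts on $U$ as a tensor product $e'\otimes e''$. Thus, modulo a prime above $l$, its eigenvalues can be arranged as a matrix of rank one. The $2\times2$ minors of this arrangement, and the differences of the eigenvalues, are algebraic integers of small norm. So the matrix has rank one in characteristic zero, and distinct eigenvalues remain distinct modulo $l$.

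Let $\Sigma$ be the set given by Definition~\ref{sep}. In (P), choose the eigenvalues in $\Sigma$ on $U$, and any one eigenvalue on each other summand. This is allowed, because a constant multiset of composite size is not separating. The resulting projector $\varepsilon$ acts on $U$ as $\varepsilon'\otimes1$ or as $1\otimes\varepsilon''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first use inertia at $l$, following \cite{Se}. In its image in $\Gamma$, choose a cyclic complement to the wild part. By Raynaud \cite[Corollaire 3.4.4]{R2}, this cyclic group acts on $A[l]\otimes\overline\F_l$ by characters $\prod_j\psi_j^{a_j}$ with $a_j\in\{0,1\}$. Here the $\psi_j$ are the fundamental characters of level $(2g)!$.

Since $l\ge5$, the quotient of two such characters determines the differences of the exponents. So $\mathfrak g$ is graded by these differences. Hence the idempotent $\mu$ which acts on each character space by $a_1$ satisfies $[\mu,\mathfrak g]\subseteq\mathfrak g$. It also preserves each summand.

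On a summand $U$ of type I or II, $\mu$ has rank $\frac12\dim U$, because the multiplier is $\prod_j\psi_j$. We now use the classification in \cite[\S 4]{P}: a simple irreducible subalgebra of $\mathfrak{sp}(U)$ normalized by a nonscalar idempotent equals $\mathfrak{sp}(U)$, unless $\dim U\in\mathcal E$. For fixed dimension this is a first-order statement about algebraically closed fields, so it remains true in characteristic $l>c$. By Lemma~\ref{simple}, $\mathfrak g$ surjects onto each $\mathfrak{sp}(U)$. By Lemma~\ref{irr} and Goursat's lemma, it surjects onto their product.

Factors of type IV occur only when $g\le3$. Those of CM type contribute nothing to $S(A)$. In the only other case, $A$ is a threefold and $D$ is an imaginary quadratic field acting with signature $(2,1)$. The determinant of $V_l(A)$ over $D$ is crystalline with Hodge--Tate weights $2$ and $1$, so its exponents on inertia lie in $\{1,2\}$. Hence $\mu$ has rank $1$ or $2$ on the three-dimensional summand. Such an idempotent does not normalize $\mathfrak{so}_3$, and so $\mathfrak g=\mathfrak{sl}_3$.

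In all cases $G=S(A)_{\F_l}$. This group is simply connected, so $\Gamma\supseteq S(A)(\F_l)$. The closed commutator subgroup of $\rho_l(G_{L_e})$ therefore lies in $S(A)(\Z_l)$ and surjects onto the perfect group $S(A)(\F_l)$. For $l\ge5$ such a subgroup is all of $S(A)(\Z_l)$ \cite[Theorem 1.3]{V}.

Finally, suppose there is no factor of type IV. Then $S(A)=L(A)$ is the kernel of $DL_K(A)\to G(L_e/K)$. The extension $K(\mu_{l^\infty})/K$ is totally ramified above $l$, while $L_e/K$ is unramified there. So $\rho_l(G_K)_1$ surjects onto $G(L_e/K)$. It is contained in $DL_K(A)(\Z_l)$ and contains $L(A)(\Z_l)$, which gives the equality.
\end{proof}

\section{Some cases of the effective conjecture}

To conclude, we estimate $q(A)$ for the classes considered in \cite{BK}.

\begin{corollary}
Let $A/K$ be absolutely simple, of type I or II and of odd relative dimension. Then Theorem~\ref{main} applies to $A$. We have $q(A)=1$ if $A$ fails to have potentially good reduction somewhere. We have $q(A)\le Nv$ for every good place $v$ of $L_e$ at which $A$ is ordinary, or at which Frobenius has distinct eigenvalues on each summand.
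\end{corollary}

\begin{proof}
We have $H(A)=L(A)$ by \cite{BGK}, and every element of $\mathcal E$ is divisible by $4$. The estimates follow from Definition~\ref{qA} and the two examples after Definition~\ref{sep}.
\end{proof}

\begin{theorem}\label{three}
Let $A/K$ have dimension at most $3$. Then $q(A)=1$, so that the bound in Theorem~\ref{main} is polynomial in $[K:\Q]$ and $h(A)$ alone, unless both of the following conditions hold.
\begin{itemize}
\item[1.] The variety $A$ is a threefold with $D=\Q$.
\item[2.] At every finite place, each inertia element $\tau$, acting on a Tate module prime to that place, is of one of three kinds: $\tau=\pm1$, or $\tau^2=-1$, or one of $\pm\tau$ has order $3$ and trace $0$.
\end{itemize}
If both hold, then $q(A)\le Nv$ for every place $v$ at which the potential reduction is not supersingular.
\end{theorem}

\begin{proof}
If condition 1 fails, every simple factor has $n(A_i)\le4$. So assume condition 1. We may also assume that $A$ has potentially good reduction everywhere, since otherwise $q(A)=1$.

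Let $\tau$ be an inertia element whose eigenvalues are not separating. It is symplectic of finite order, with rational characteristic polynomial. Its eigenvalues can be arranged in two rows $(y_1,y_2,y_3)$ and $(xy_1,xy_2,xy_3)$, in such a way that the rows share a value and the columns are connected by shared values.

If $x=1$, then $\tau$ is scalar. Otherwise, up to order, the first row is $y(1,1,x)$, $y(1,x,x)$, or $y(1,x,x^2)$. If $x=-1$, the eigenvalues are $y$ and $-y$, each three times. As $\pm1$ must have even multiplicity, $\tau^2=-1$.

Now suppose $x^2\ne1$. The first two patterns give three eigenvalues with distinct multiplicities, which is incompatible with invariance under inversion. The third gives $y(1,x,x,x^2,x^2,x^3)$. If $x^3\neq1$, the double eigenvalues $yx$ and $yx^2$ form a Galois-stable pair of roots of unity. Their ratio $x$ then has order at most $3$, a contradiction. So $x^3=1$, and invariance under inversion shows that one of $\pm\tau$ has characteristic polynomial $(T^3-1)^2$. This proves the first assertion.

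For the second, take a Frobenius element at $v$ and arrange its eigenvalues as a $2\times3$ matrix of rank one. Their slopes are not all equal. If the slopes are constant along the rows or along the columns, take for $\Sigma$ the eigenvalues of least slope.

Otherwise there are at least three distinct slopes. The Newton polygon is then $(0,0,\frac12,\frac12,1,1)$ or $(0,\frac12,\frac12,\frac12,\frac12,1)$, and the slopes of the two rows differ by $\frac12$. So $1+z$ divides $2+2z+2z^2$ or $1+4z+z^2$, which is false.
\end{proof}

\begin{corollary}
Fix $K$. There are a constant $c(K)$ and an absolute constant $\kappa$ such that the conclusions of Theorem~\ref{main} hold for every semistable $A/K$ of dimension at most $3$ and every prime $l>c(K)\max\{2,h(A)\}^\kappa$ above which $A$ has good reduction.
\end{corollary}

\begin{proof}
We have $q(A)=1$ unless $A$ has good reduction everywhere. There are finitely many such $A$ by \cite{F}, and $q(A)$ is finite for each of them.
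\end{proof}

\begin{remark}\label{limits}
One expects Theorem~\ref{main} to hold without $q(A)$. In dimension at most $3$, the obstacle is a threefold that satisfies conditions 1 and 2 of Theorem~\ref{three} and is supersingular at all places of small norm. Its local elements may fail to separate the two tensor factors, so Lemma~\ref{simple} does not apply. We cannot exclude this case unconditionally.

The set $\mathcal E$ comes from exterior powers and spin representations of simple groups. These admit no invariant tensor decomposition, so Theorem~\ref{algebra} gives no information about them. In particular, we do not prove the algebraic Sato-Tate conjecture in general. We have also not treated factors of type III, or factors of type IV when $g>3$.
\end{remark}

\begin{thebibliography}{MW4}

\bibitem[BGK]{BGK} G. Banaszak, W. Gajda, P. Kraso\'n, \emph{On the image of $l$-adic Galois representations for abelian varieties of type I and II}, Doc. Math. Extra Vol. (2006), 35--75.

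\bibitem[BK]{BK} G. Banaszak, K. S. Kedlaya, \emph{An algebraic Sato-Tate group and Sato-Tate conjecture}, Indiana Univ. Math. J. 64 (2015), 245--274; arXiv:1109.4449.

\bibitem[BL]{BL} M. Bisatt, D. Lombardo, \emph{Explicit open image theorems for abelian varieties with trivial endomorphism ring}, arXiv:1508.01293.

\bibitem[BP]{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[CC]{CC} V. Cantoral-Farf\'an, J. Commelin, \emph{The Mumford-Tate conjecture implies the algebraic Sato-Tate conjecture of Banaszak and Kedlaya}, arXiv:1905.04086.

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[DGH]{DGH} V. Dimitrov, Z. Gao, P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. 194 (2021), 237--298.

\bibitem[ELV]{ELV} J. Ellenberg, B. Lawrence, A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, Int. Math. Res. Not. (2023).

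\bibitem[F]{F} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GR]{GR} \'E. Gaudron, G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014), 2057--2108.

\bibitem[Ha]{Ha} C. Hall, \emph{An open-image theorem for a general class of abelian varieties}, Bull. London Math. Soc. 43 (2011), 703--711.

\bibitem[Lo]{Lo} D. Lombardo, \emph{Explicit surjectivity of Galois representations attached to abelian surfaces and $GL_2$-varieties}, arXiv:1411.1703.

\bibitem[MW1]{MW1} D. Masser, G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993), 247--254.

\bibitem[MW2]{MW2} D. Masser, G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. 215 (1994), 641--653.

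\bibitem[MW3]{MW3} D. Masser, G. W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES 81 (1995), 5--24.

\bibitem[MW4]{MW4} D. Masser, G. W\"ustholz, \emph{Refinements of the Tate conjecture for abelian varieties}, in: Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 211--223.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[N]{N} M. Nori, \emph{On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem[P]{P} R. Pink, \emph{$l$-adic algebraic monodromy groups, cocharacters, and the Mumford-Tate conjecture}, J. reine angew. Math. 495 (1998), 187--237.

\bibitem[R1]{R1} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[R2]{R2} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

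\bibitem[Se]{Se} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, in: \OE uvres IV, Springer, 2000.

\bibitem[ST]{ST} J.-P. Serre, J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[V]{V} A. Vasiu, \emph{Surjectivity criteria for $p$-adic representations I}, Pacific J. Math. 209 (2003), 381--398.

\bibitem[Z]{Z} D. Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

\end{thebibliography}

\end{document}
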